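# MOVING AVERAGES AND THE CRITICAL TRANSACTION COST

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine up to which transaction cost the inefficiency revealed by the quadratic volatility of a price survives. For the moving average model of Baviera, Pasquini, Raboanary and Serva the answer is an explicit number $h$. Below $h$, a rule built from two moving averages beats buy and hold, net of costs, on every price path with the volatility curve of the model, whatever the noise. From $h$ upward, there is a market obeying the same equation in which no timing strategy gains. The best guaranteed profit under fixed, proportional and impact costs is also found exactly. For a general curve, whose spectrum varies by a factor $D$, the critical cost lies between $h$ and $2h\sqrt{\ln 8D}$. For weak correlations the ratio is at most $\sqrt{\pi/2}$, and this constant is sharp.

## I. INTRODUCTION

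Moving average rules trade often and earn little on each trade, so their value is decided by transaction costs.

Baviera, Pasquini, Raboanary and Serva [1] proposed a model in which a moving average attracts or repels the logarithmic price. They fitted its quadratic volatility $\rho(T)$, essentially the variance ratio [2], to data, and derived a rule that outgrows the asset when trading is free. They left open whether this inefficiency survives costs.

Much is now known when the law of the price is given. Optimal rules under proportional costs were found for autoregressive predictors [3,4], and optimal filters under quadratic costs in [5,6]. The gross profit of a moving average rule is known to depend only on second moments [7,8]. Sepp and Lucic [8] also obtained a break-even cost for such rules, using a Gaussian proxy for the turnover.

A fit of $\rho(T)$, however, does not give the law of the price, and with proportional costs the law matters. We therefore ask what follows from $\rho(T)$ alone, for all strategies and all prices.

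The answer involves the standard deviation $h$ of the Beveridge–Nelson transitory component [9]. Following Roll [10], Hasbrouck [11] showed that $h$ bounds from below the root mean square distance between a price and a random walk. Efficiency under costs requires instead that a martingale stay *always* within the spread [12]. The main difficulty is to build such a martingale while keeping the whole curve $\rho(T)$ fixed.

Let $\kappa_c$ be the lowest proportional cost at which a market with a given curve can be efficient. Our results are the following.

a) For the curve of [1],
$$\kappa_c=h=\frac{|\alpha|\,\sigma}{(1-\epsilon)\sqrt{1-\epsilon^2}} .$$
Below this cost an explicit rule has positive net growth on every path with that curve. By contrast, the rule of [1] can lose money at any positive cost.

b) For the same curve and a general cost $C(v)$ of a trade of size $v$, the best guaranteed profit per step is exactly $\sup_v[hv-C(v)]$. This formula and the equality $\kappa_c=h$ extend to forecasts with arbitrarily many time scales of the same sign.

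c) For every regular curve, $h\le\kappa_c\le2h\sqrt{\ln 8D}$, where $D$ is the ratio of the largest to the smallest value of the return spectrum.

d) In the limit of weak correlations, the largest possible value of $\kappa_c/h$ is exactly $\sqrt{\pi/2}$.

The paper is organized as follows.

In sect. II paths, strategies and costs are defined.

In sect. III the number $h$ is computed from $\rho(T)$.

In sect. IV efficient markets with a prescribed curve are constructed.

In sect. V the profitable strategies are given, and a)–c) follow.

In sect. VI result d) is proved.

In sect. VII the scope of the results is discussed.

## II. THE MODEL

Let $x(t)$ be the logarithmic price and $r(t)=x(t+1)-x(t)$ the return. Let $y(t)$ be the difference between $x(t)$ and its exponential moving average, so that $y(t+1)=\beta y(t)+r(t)$ with $0<\beta<1$. The model of [1] is
$$r(t)=\alpha y(t)+\sigma\omega(t),\tag{1}$$
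with independent, identically distributed noise of mean zero and variance one. We take $\alpha\ne0$ and $\epsilon=\alpha+\beta\in(-1,1)$. Then $y(t+1)=\epsilon y(t)+\sigma\omega(t)$, and $y$ has variance $\tilde\sigma^2=\sigma^2/(1-\epsilon^2)$. With $\tilde\alpha=\alpha/(1-\beta)$, the quadratic volatility is
$$\rho(T)=\sigma^2\frac{(1-\beta)^2}{(1-\epsilon)^2}\left[1-\frac{2\tilde\alpha(1+\epsilon-\tilde\alpha)}{1-\epsilon^2}\,\frac{1-\epsilon^T}{T}\right].\tag{2}$$

We keep only the measured quantity. Write $\langle\cdot\rangle$ for the time average $\lim_N N^{-1}\sum_{t<N}$, and $E$ for expectation. A path *has curve* $\rho$ if
$$\langle[x(t+T)-x(t)]^2\rangle=T\rho(T)\qquad(T\ge1),$$
$$\lim_{R\to\infty}\limsup_N\frac1N\sum_{t<N}r(t)^2\,1_{|r(t)|>R}=0 .\tag{3}$$
Condition (3) holds for bounded returns, and almost surely for any stationary ergodic returns of finite variance. A *market* with curve $\rho$ is an adapted random path that almost surely has this curve.

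A strategy chooses a position $\theta(t)$ from the information available at time $t$, possibly with independent random numbers. We require $\sum_{t<N}\theta(t)^2=O(N)$. Put $\theta(-1)=0$ and $\Delta\theta(t)=\theta(t)-\theta(t-1)$. The additive profit is
$$\Pi(N)=\sum_{t<N}\big[\theta(t)r(t)-C(|\Delta\theta(t)|)\big].$$

The cost $C$ is nondecreasing, $C(0)=0$, and $C(\sqrt s)$ is concave in $s$. This covers any sum of a fixed fee per trade, a proportional cost $\kappa v$, and an impact cost proportional to $v^p$ with $1\le p\le2$. We put
$$C^*(K)=\sup_{v\ge0}\,[Kv-C(v)] .$$

A *timing strategy* holds either all the capital $W$ or none of it in the asset, like the rule applied to data in [1]. If each switch multiplies the capital by $e^{-\kappa}$, then $\ln[W(N)/W(0)]$ is exactly $\Pi(N)$, with $\theta\in\{0,1\}$ and $C(v)=\kappa v$.

A market is *efficient at cost* $\kappa$ if every timing strategy has $\limsup\Pi(N)/N\le0$ almost surely. Fractional holdings are left out of this definition because rebalancing grows even on a random walk [1], and so is no evidence of predictability.

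The *critical cost* $\kappa_c(\rho)$ is the infimum of the costs at which some market with curve $\rho$ is efficient.

## III. VOLATILITY ANALYSIS

The curve fixes the autocovariances $\gamma_k=\langle r(t)r(t+k)\rangle$. Indeed $\gamma_0=\rho(1)$ and
$$2\gamma_k=(k+1)\rho(k+1)-2k\rho(k)+(k-1)\rho(k-1).$$

Let $\mathcal A$ be the algebra of functions $\sum_k c_kz^k$, $z=e^{iq}$, with finite norm $\sum_k(1+|k|)|c_k|$. We assume throughout that the curve is *regular*: the spectrum $f(q)=\sum_k\gamma_kz^k$ is in $\mathcal A$, positive and not constant. We put $D=f_{\max}/f_{\min}$.

Since $\rho(T)\le f_{\max}$, the Cauchy–Schwarz inequality gives $\limsup|x(N)|/N\le\sqrt{f_{\max}/T}$ for every $T$. Buy and hold therefore has growth rate zero, as it has in (1).

By the Wiener–Lévy theorem $\ln f\in\mathcal A$. Exponentiating its analytic half gives $f=|\varphi|^2$, where $\varphi=\sum_{k\ge0}\varphi_kz^k\in\mathcal A$ is real, has no zeros in the closed unit disc, and satisfies $\varphi(1)=\sqrt{f(0)}$. Define
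$$\psi(z)=\frac{\varphi(1)-\varphi(z)}{1-z},\qquad \psi_k=\sum_{j>k}\varphi_j,\qquad h=\|\psi\|_2=\Big(\sum_k\psi_k^2\Big)^{1/2}.$$
Both $\sum_k|\psi_k|$ and $\sup_k(1+k)|\psi_k|$ are at most $\sum_jj|\varphi_j|$.

Let $L$ be the backward shift and $w$ an uncorrelated sequence of mean zero and variance one. The price
$$x(t)=\varphi(1)\sum_{0<s\le t}w(s)-\psi(L)w(t)\tag{4}$$
has returns $r(t-1)=\varphi(L)w(t)$, with spectrum $f$. This is the decomposition of [9]. The term $\psi(L)w(t)$ is the linear forecast of the total future price change.

For the curve (2),
$$\varphi=\sigma\frac{1-\beta z}{1-\epsilon z},\qquad\psi=\frac{\alpha\sigma}{(1-\epsilon)(1-\epsilon z)},\qquad h=\frac{|\alpha|\tilde\sigma}{1-\epsilon}.\tag{5}$$
The parameters fitted in [1] give $h\simeq1.8\cdot10^{-3}$ for the Nasdaq index and $h\simeq1.3\cdot10^{-3}$ for the Mibtel index.

We shall need the formula of Richter and Sundberg [13]:
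$$h^2=\int\Big[f-f(0)-f(0)\ln\frac f{f(0)}\Big]d\nu,\qquad d\nu=\frac{dq}{2\pi|1-z|^2}.\tag{6}$$
In our case it is quickly checked. With $\Phi=\varphi/\varphi(1)$,
$$|1-\Phi|^2=\big(|\Phi|^2-1-\ln|\Phi|^2\big)-2\,\mathrm{Re}\,(\Phi-1-\ln\Phi).$$
On the circle $|1-z|^2=-(1-z)^2/z$. The function $z(\Phi-1-\ln\Phi)/(1-z)^2$ is bounded and analytic, because $\ln\Phi/(1-z)$ is, and it vanishes at $z=0$. So the last term integrates to zero.

The number $h$ also has a trading meaning. Take a *linear strategy* $\theta(t)=\sum_{k\ge0}a_kr(t-1-k)$, with $\sum|a_k|<\infty$ and $r(t)=0$ for $t<0$. By dominated convergence, its gain $G=\langle\theta r\rangle$ and its turnover $U=\langle(\Delta\theta)^2\rangle^{1/2}$ depend only on the $\gamma_k$. They can thus be computed from (4). With $A(z)=a(z)\varphi(z)$ and $A_{-1}=0$,
$$G=\sum_kA_k\varphi_{k+1}=\sum_k(A_k-A_{k-1})\psi_k,\qquad U=\|(1-z)A\|_2 .$$
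Hence $G\le hU$. Now take
$$a(z)=\frac{\psi(z)}{(1-\delta z)\varphi(z)},\qquad0\le\delta<1,\tag{7}$$
which has summable coefficients by Wiener's lemma. Since $|1-z|/|1-\delta z|\le2$, we have $(1-z)A\to\psi$ in $\ell^2$ as $\delta\to1$. Therefore
$$\sup_aG/U=h .\tag{8}$$

## IV. EFFICIENCY

We first bound the profit from above. The starting point is the easy half of the principle of [12].

**Lemma 1.** *Let $x=M-e$, where $M$ is a martingale whose increments have bounded conditional variances, and $|e|\le K$. Then every strategy has $\limsup\Pi(N)/N\le C^*(K)$ almost surely. In particular the market is efficient at any cost $\kappa\ge K$.*

*Proof.* Summation by parts gives
$$\sum_{t<N}\theta r=\sum_{t<N}\theta(t)[M(t+1)-M(t)]+\sum_{t<N}\Delta\theta(t)\,e(t)-\theta(N-1)e(N).\tag{9}$$
Since $\sum_{t\ge1}\theta(t)^2/t^2<\infty$, the first sum is $o(N)$ by the martingale strong law. The last term is $O(\sqrt N)$. Finally $\Delta\theta\,e-C(|\Delta\theta|)\le C^*(K)$. ∎

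We now need markets of this form with $K$ as small as possible.

**Theorem 1.** *Suppose that*
$$\psi(z)=\frac{\psi_0}{1-\sum_{k\ge1}p_kz^k},\qquad\sum_k|p_k|<1 .\tag{10}$$
*Then there is a market with curve $\rho$ and stationary ergodic returns that satisfies Lemma 1 with $K=h$.*

*Proof.* We use a binary autoregression of the kind introduced in [14]. Independently at each time, set $s(t)=\mathrm{sign}(p_k)\,s(t-k)$ with probability $|p_k|$. With the remaining probability, draw $s(t)=\pm1$ by a fair coin. Following the copies backward reaches a coin almost surely, so this defines a stationary ergodic sequence.

The variables $\xi(t)=s(t)-\sum_kp_ks(t-k)$ are bounded martingale differences, and $s=\psi(L)\xi/\psi_0$. Taking variances gives $1=h^2E\xi^2/\psi_0^2$. So $w=h\xi/\psi_0$ has variance one, and $\psi(L)w=hs$. With this $w$, the price (4) has curve $\rho$ and lies at distance exactly $h$ from a martingale. ∎

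Two cases deserve mention.

a) The curve (2) satisfies (10) with $p_1=\epsilon$. Here $y(t)=\pm\tilde\sigma$ is a Markov chain that keeps its sign with probability $(1+\epsilon)/2$. Equation (1) holds with $\sigma\omega(t)=y(t+1)-\epsilon y(t)$. This noise has conditional mean zero and conditional variance one, so only its independence has been given up.

b) By Kaluza's theorem [15], the reciprocal of a power series with positive log-convex coefficients has nonpositive coefficients after the first. Hence (10) holds whenever $\psi_k/\psi_0$ is positive and log-convex, with $\sum p_k=1-\psi_0/\psi(1)$. This includes every forecast $\psi_k=\sum_ic_i\epsilon_i^k$ with $0<\epsilon_i<1$ and all $c_i$ of one sign.

For a general curve no binary forecast is available. We clip a Gaussian forecast instead. Clipping distorts the spectrum [16], and prescribing the spectrum of a bounded signal is an old difficulty [17]. We cancel the distortion by letting each period correct the error of the previous one.

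Let $g$ be a standard normal variable and $F$ a bounded odd function with $E[gF(g)]=1$. In orthonormal Hermite polynomials,
$$F(g)=g+\sum_{k\ge3}F_kH_k(g).$$

Take an even $b\in\mathcal A$ with $b(0)=0$ and $0\le b\le f_{\min}/2$. Let $\varphi_b,\psi_b,h_b$ belong to the spectrum $f-b$. For independent standard normal $w(t)$, put $g(t)=\psi_b(L)w(t)/h_b$ and
$$x(t)=\sqrt{f(0)}\sum_{0<s\le t}w(s)-h_bF(g(t)).\tag{11}$$

Let $S=|\psi_b|^2/h_b^2$ be the spectrum of $g(t)$, and $c_\tau$ its correlations. Hermite polynomials of different degrees are uncorrelated, and $E[H_k(g(0))H_k(g(\tau))]=c_\tau^k$. The returns of (11) therefore have spectrum $f-b+B[b]$, where
$$B[b]=h_b^2\,|1-z|^2\sum_{k\ge3}F_k^2\,S^{*k}.\tag{12}$$
Convolutions are taken with respect to $dq/2\pi$. If $h_b=0$, we drop the last term of (11) and set $B[b]=0$.

The function $B[b]$ is even, nonnegative and zero at $q=0$. It belongs to $\mathcal A$, because $|c_\tau|^k\le|c_\tau|^3$ and
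$$|c_\tau|\le\frac{\big(\sum_jj|\varphi_{b,j}|\big)^2}{h_b^2\,(1+|\tau|)} .\tag{13}$$

**Lemma 2.** *Let $b_1=0$ and $b_{j+1}=B[b_j]$. Suppose that $b_j\le f_{\min}/2$ and $h_{b_j}\le h'$ for all $j$. Then there is a market with curve $\rho$ that satisfies Lemma 1 with $K=h'\sup|F|$.*

*Proof.* Divide time into consecutive blocks, the $j$-th of length $j$. In block $j$, take the increments of $M$ and the values of $e$ from (11) with $b=b_j$, using a fresh independent sequence $w$. Then $M$ is a Gaussian random walk and $|e|\le K$. Condition (3) follows, and all moments of the returns are bounded uniformly in time.

Fix a lag $k$. The sums of $r(t)r(t+k)$ inside different blocks are independent, with variances $O(j^2)$. The first $J$ blocks have total length $N_J=J(J+1)/2$. By Kolmogorov's strong law, these sums may be replaced by their means, with a total error $o(N_J)$. The junctions and an unfinished last block contribute a term of second moment $O(J^2)$, which is $o(N_J)$ by Borel–Cantelli.

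Up to $O(J)$, the sum of the means is the $k$-th Fourier coefficient of
$$\sum_{j\le J}j\,(f-b_j+b_{j+1})=N_Jf+Jb_{J+1}-\sum_{j\le J}b_j=N_Jf+O(J).$$
So $\langle r(t)r(t+k)\rangle=\gamma_k$ almost surely. ∎

**Theorem 2.** *For every regular curve there is a market with that curve which satisfies Lemma 1 with $K=2h\sqrt{\ln8D}$.*

*Proof.* Let $\Lambda=\sqrt{2\ln8D}$. The Gaussian tail bound gives
$$p=P(|g|>\Lambda)\le\sqrt{2/\pi}\,\frac{e^{-\Lambda^2/2}}{\Lambda}\le\frac1{20D}.$$

Take $F'$ proportional to the function that equals $1$ on $[-\Lambda,\Lambda]$, vanishes outside $[-\Lambda-1,\Lambda+1]$, and is linear in between. The normalization $EF'(g)=1$ makes the factor at most $1/(1-p)$. Hence $\sup|F|\le\frac{20}{19}(\Lambda+\frac12)$, and
$$\sum_{k\ge3}k^2F_k^2=E(F'-1)^2+E(F'')^2\le\frac{2p}{(1-p)^2}\le\frac1{8D},\qquad\sum_{k\ge3}F_k^2\le\frac1{72D}.$$

We claim that $B$ preserves the two conditions
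$$b\le\frac{f_{\min}}2,\qquad\int b\,d\nu\le\frac{h^2}{70D}.$$

For the first, use $|1-e^{i(q_1+\dots+q_k)}|^2\le k\sum_j|1-e^{iq_j}|^2$. Since $S$ has total mass one, this gives
$$h_b^2|1-z|^2S^{*k}\le k^2\sup|(1-z)\psi_b|^2=k^2\sup|\varphi_b(1)-\varphi_b|^2\le4k^2f_{\max}.$$
Thus $B[b]\le4f_{\max}/(8D)=f_{\min}/2$.

For the second, formula (6) and $-\ln(1-b/f)\le b/(f-b)\le2b/f_{\min}$ give
$$h_b^2=h^2+\int\Big[-b-f(0)\ln\Big(1-\frac bf\Big)\Big]d\nu\le h^2+2D\int b\,d\nu\le\frac{36}{35}h^2 .$$
Then $\int B[b]\,d\nu=h_b^2\sum_{k\ge3}F_k^2\le h^2/(70D)$, which proves the claim.

Lemma 2 now applies, with
$$K\le\sqrt{\tfrac{36}{35}}\cdot\tfrac{20}{19}\big(\Lambda+\tfrac12\big)h\le2h\sqrt{\ln8D}. \qquad ∎$$

## V. FORECASTING

We turn to the strategies. A linear rule asks for fractional positions, and we first convert these into timing decisions.

**Lemma 3.** *Let $l(t)\in[0,1]$ depend only on the past. There is a randomized timing strategy such that, on every path with curve $\rho$, almost surely*
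$$\ln\frac{W(N)}{W(0)}=\sum_{t<N}\big[l(t)r(t)-\kappa|\Delta l(t)|\big]+o(N).$$

*Proof.* Use the blocks of Lemma 2. In block $j$, draw an independent threshold uniform on $[0,1]$, and hold the asset when $l(t)$ exceeds it. The mean position is $l(t)$. Inside a block, the probability of a switch is $|\Delta l(t)|$. Each junction changes the cost by at most $\kappa$.

Given the path, the gains inside the blocks are independent and bounded by $Q_j=\sum_{t\in\text{block }j}(|r(t)|+\kappa)$. By Cauchy–Schwarz, $\sum_jQ_j^2/N_j^2$ is at most a constant times $\sum_t(r(t)^2+\kappa^2)(1+t)^{-3/2}$, which is finite. Kolmogorov's strong law applies, and an unfinished block contributes $Q_j=o(N_j)$. ∎

**Theorem 3.** *Let $\rho$ be a regular curve.*

*a) For every number $P<C^*(h)$, one linear strategy has $\liminf\Pi(N)/N\ge P$ on all paths with curve $\rho$.*

*b) Let $\kappa<h$. On every path with curve $\rho$, the rule (7), with $\delta$ close to one and a sufficiently large cap on the position, yields a timing strategy with positive growth rate.*

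*Proof.* a) Choose $v>0$ with $hv-C(v)>P$; if $P\le0$, do not trade. By (8), a multiple of (7) has $U=v$ and $G-C(v)>P$. Jensen's inequality for $C(\sqrt s)$ bounds the average cost by $C(U)$.

b) Choose $\delta$ with $G>\kappa U$, and let $\theta_R$ be $\theta$ clipped to $[-R,R]$. Clipping does not increase $|\Delta\theta|$.

Split each return according to whether $|r|\le R/\sum|a_k|$. The small returns contribute at most $R$ to $|\theta|$. So $|\theta-\theta_R|$ is bounded by the contribution of the large ones, whose mean square tends to zero with $1/R$ by (3).

Lemma 3, applied to $l=\frac12+\theta_R/2R$, gives a growth rate of at least $[G-\kappa U-o(1)]/2R$. This is positive for large $R$. ∎

Theorems 1–3 and Lemma 1 prove results a)–c) of the introduction. Under (10), $\kappa_c=h$ and the best guaranteed profit is $C^*(h)$. In general $\kappa_c$ lies between $h$ and $K=2h\sqrt{\ln8D}$, and the best guaranteed profit lies between $C^*(h)$ and $C^*(K)$.

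For the curve (2) the rule is simple. By (5), the filter (7) is proportional to a second moving average,
$$\bar y(t)=(1-\delta)\sum_{k\ge0}\delta^ky(t-k).$$
Smoothing a signal in this way is familiar from quadratic costs [5,6]. The covariances $\tilde\sigma^2\epsilon^{|k|}$ of $y$ give
$$\langle\bar y\,r\rangle=\frac{(1-\delta)\,\alpha\tilde\sigma^2}{1-\delta\epsilon},\qquad\langle(\Delta\bar y)^2\rangle=\frac{2(1-\delta)^2(1-\epsilon)\,\tilde\sigma^2}{(1+\delta)(1-\delta\epsilon)} .$$

On any path with curve (2) and $|y|\le Y$, take $l=\frac12+\mathrm{sign}(\alpha)\,\bar y/2Y$. By Lemma 3 its net growth rate satisfies
$$\lambda\ge\frac{(1-\delta)(1-\epsilon)\,\tilde\sigma}{2Y(1-\delta\epsilon)}\Big(h-\frac\kappa Q\Big),\qquad Q^2=\frac{(1+\delta)(1-\epsilon)}{2(1-\delta\epsilon)} .\tag{14}$$
The factor $Q$ tends to one as $\delta\to1$. For both indices of [1], $\delta=0.9$ already gives $Q\simeq0.95$.

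The rule of [1], which holds the asset when $\alpha y>0$, has no such guarantee, even with independent noise. Let $\omega=\sqrt p\,g$ with probability $1-p$. Otherwise let $\omega=\pm\sqrt{(1-p+p^2)/p}$ with a fair sign. The variance is one, so the curve is (2).

As $p\to0$, the gross gain of that rule is at most $|\alpha|E|y|\to0$. Meanwhile $y/\sqrt p$ converges in law to a Gaussian autoregression, so the frequency of switches tends to $\arccos(\epsilon)/\pi>0$. At any fixed $\kappa>0$ the rule loses money for small $p$.

Knowledge beyond $\rho$ can raise the threshold. Suppose the noise in (1) is independent, with essential range of length $\ell\le\infty$. Then $e=\alpha y/(1-\epsilon)$ has a range of half-length
$$\frac{|\alpha|\,\sigma\,\ell}{2(1-\epsilon)(1-|\epsilon|)} ,$$
and this is the exact threshold for that noise. At or above it, Lemma 1 applies after recentring $e$. Below it, buy when $e$ is above one level and sell when it is below another, both inside the range and more than $2\kappa$ apart. By (9) and ergodicity, the round trips give positive growth.

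## VI. WEAK CORRELATIONS

Financial returns are only weakly correlated, and in this limit the constant of Theorem 2 can be made sharp. For a real polynomial $\chi\ne0$ and small $u>0$, consider the spectrum
$$f_u=|1-u(1-z)\chi(z)|^2 .$$
Here $\psi=u\chi$ and $h=u\|\chi\|_2$.

**Theorem 4.** *For every $\chi$,*
$$\limsup_{u\to0}\kappa_c/h\le\sqrt{\pi/2}.$$
*For every $K<\sqrt{\pi/2}$ there is a $\chi$ with $\liminf_{u\to0}\kappa_c/h>K$.*

The constant is that of the little Grothendieck inequality, and rounding a Gaussian variable to its sign is the standard way to reach it [18]. Here the rounding must be causal, and sharpness must hold against all martingales.

*Proof of the upper bound.* Take $F(g)=\sqrt{\pi/2}\,\mathrm{sign}(g)$, and consider the functions $b$ of sect. IV with $\|b\|_{\mathcal A}\le u^{3/2}$.

The map $f\mapsto\varphi$ is Lipschitz in $\mathcal A$ near $f=1$. Uniformly in $b$, therefore, $\sum_jj|\varphi_{b,j}|=O(u)$ and $h_b=h\,(1+O(\sqrt u))$. By (13), $|c_\tau|=O(1/(1+|\tau|))$ uniformly in $u$ and $b$.

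Then (12) gives $\|B[b]\|_{\mathcal A}=O(u^2)$, which is below $u^{3/2}$ for small $u$. All the iterates remain in the class, and Lemmas 2 and 1 give the bound. ∎

For sharpness we need a filter whose output is never much closer to two-valued than a Gaussian variable is, whatever martingale is fed into it. Equal weights will not do, because a martingale with rare large jumps defeats them. We spread the weights over many scales and scramble their signs.

**Lemma 4.** *There are polynomials $\chi^{(n)}$ with $\|\chi^{(n)}\|_2\to1$ such that*
$$E\Big|\sum_k\chi^{(n)}_km(-k)\Big|\le\sqrt{2/\pi}+o(1),$$
*uniformly over stationary martingale difference sequences $m$ with $Em^2\le1$.*

*Proof.* Let $d_k=\sqrt{2/(k\ln n)}$ for $\sqrt n\le k\le n$, and $d_k=0$ otherwise. Then $\sum d_k^2\to1$. Put $J=\lfloor n^{1/4}\rfloor$ and $\eta=(\ln n)^{-1/2}$. Choose signs $s_k$ such that
$$\Big|\frac1J\sum_{j=1}^Js_{k+j}s_{k'+j}\Big|\le n^{-1/10}\qquad(0\le k<k'\le n).\tag{15}$$
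Independent fair signs have this property with probability tending to one. Indeed the products in each sum are independent, so Hoeffding's inequality and a union bound apply. Set $\chi^{(n)}_k=d_ks_k$.

By stationarity, for each $1\le j\le J$ our sum has the law of $\sum_kd_{k+j}s_{k+j}m(-k)$. We modify this in three steps.

a) Replace $d_{k+j}$ by $d_k$. The error in $L^2$ is at most $J\sqrt2\max_kd_k\le2\eta$.

b) Replace $d_km(-k)$ by $\xi_k$, its truncation to modulus at most $\eta$ minus the conditional mean of that truncation. Since $\sum_kd_k1_{d_k|m|>\eta}\le4\eta|m|$, the error in $L^1$ is at most $8\eta$.

c) Fix $R>1$, and let $v_k$ be the conditional variance of $\xi_k$. Set $\xi_k$ and $v_k$ to zero from the first time at which the accumulated variance would exceed $R$. By the Markov and Cauchy–Schwarz inequalities, the error in $L^1$ is at most $R^{-1/2}+o(1)$.

We are left with $X_j=\sum_ks_{k+j}\xi_k$, where $|\xi_k|\le2\eta$ and $v_k\le\eta^2$. The total $V=\sum_kv_k$ satisfies $V\le R$ and $EV\le1+o(1)$.

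As in the martingale central limit theorem [19], expanding one factor at a time gives, for bounded real constants $\zeta_k$,
$$E\exp\Big(i\sum_k\zeta_k\xi_k+\frac12\sum_k\zeta_k^2v_k\Big)=1+O(\eta).\tag{16}$$
Each factor contributes $O(\eta v_k)$, and all partial products are bounded because $V\le R$.

Fix a real $\zeta$. Put $Z_j=e^{i\zeta X_j+\zeta^2V/2}$ and $V_{jj'}=\sum_kv_ks_{k+j}s_{k+j'}$. Applying (16) with $\zeta_k=\zeta s_{k+j}$, and then with $\zeta_k=\zeta(s_{k+j}-s_{k+j'})$, gives
$$EZ_j=1+O(\eta),\qquad E\,Z_j\bar Z_{j'}=1+O(\eta)+O(E|V_{jj'}|).$$
By (15),
$$\frac1{J^2}\sum_{j,j'}V_{jj'}^2=\sum_{k,k'}v_kv_{k'}\Big(\frac1J\sum_js_{k+j}s_{k'+j}\Big)^2\le R^2n^{-1/5}+R\eta^2 .$$
Hence $J^{-1}\sum_jZ_j\to1$ in $L^2$. Multiplying by $e^{-\zeta^2V/2}$ and taking expectations,
$$\frac1J\sum_jE\cos\zeta X_j-Ee^{-\zeta^2V/2}\to0 .$$

Now use $|X|=\frac2\pi\int_0^\infty(1-\cos\zeta X)\,\zeta^{-2}d\zeta$. After taking expectations the integrands are bounded by $\min(R/2,2\zeta^{-2})$, so
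$$\frac1J\sum_jE|X_j|=\sqrt{2/\pi}\;E\sqrt V+o(1)\le\sqrt{2/\pi}+o(1).$$
All estimates are uniform in $m$. Letting $R\to\infty$ ends the proof. ∎

*Proof of sharpness in Theorem 4.* Fix $\chi$. Suppose that, along a sequence $u\to0$, there are markets with spectrum $f_u$ which are efficient at costs $\kappa_u$, with $\kappa_u/u\to K'<\infty$.

Let $\theta$ be a bounded continuous function of finitely many past returns. By Lemma 3, efficiency gives almost surely
$$\limsup_N\frac1N\sum_{t<N}\big[\theta r-\kappa_u|\Delta\theta|\big]\le0 .$$
Choose a path on which this holds for a countable family of such $\theta$, dense for bounded pointwise convergence.

Along a subsequence, the empirical distributions of its shifted return sequence converge to a stationary law. By (3), this law has spectrum $f_u$, and under it
$$E_u[\theta r]\le\kappa_uE_u|\Delta\theta| .\tag{17}$$
By dominated convergence, (17) extends to all bounded continuous $\theta$ and to all finite linear filters.

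As $u\to0$, a subsequence of these laws converges to a stationary law with $Er^2\le1$. Expectations of continuous functions of linear growth converge too. Since $\kappa_u\to0$, (17) for $\pm\theta$ shows that the limiting returns are martingale differences.

Fix $\eta>0$ and a polynomial $A$ with $\|(1-z)A-\chi\|_2\le\eta$. Such polynomials exist by the argument after (7). Take $\theta(t)=A(L)r(t-1)$. Since $\gamma_{k+1}=u(\chi_k-\chi_{k+1})+O(u^2)$,
$$E_u[\theta r]\ge u\big(\|\chi\|_2^2-\eta\|\chi\|_2\big)+O(u^2),\qquad\lim_uE_u|\Delta\theta|\le E|\chi(L)r|+\eta .$$
Inserting these in (17) and letting $\eta\to0$ gives $K'E|\chi(L)r|\ge\|\chi\|_2^2$. Thus
$$\liminf_{u\to0}\frac{\kappa_c}h\ge\frac{\|\chi\|_2}{\sup_mE|\chi(L)m|},$$
with the supremum over the sequences of Lemma 4. For $\chi=\chi^{(n)}$, the right side is at least $\sqrt{\pi/2}-o(1)$. ∎

## VII. CONCLUSIONS

The inefficiency found in [1] survives proportional costs up to $h$, with no assumption on the noise. The fitted curve cannot prove more, because from $h$ upward the same curve is produced by an efficient market. For other curves $h$ is still a guaranteed threshold, and Theorems 2 and 4 limit how far any nonlinear strategy can improve on it.

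The results concern long-run averages, and no new data were analyzed. The index fits in [1] cover only about ten lags, so the values of $h$ quoted in sect. III extrapolate them. With finitely many lags one can restrict (8) to filters of length $n$. This gives
$$h_n^2=\sum_{i,j=1}^n\gamma_i(\Gamma^{-1})_{ij}\gamma_j,\qquad\Gamma_{ij}=2\gamma_{i-j}-\gamma_{i-j+1}-\gamma_{i-j-1},$$
which needs only $\rho(1),\dots,\rho(n+1)$ and increases to $h$. For driftless paths satisfying (3), the proof of Theorem 3 holds with $h_n$ in place of $h$.

Like [1], we have taken the drift to be zero. If returns have mean $\mu$, the rule (14) applied to $r-\mu$ adds its gain to $\mu/2$. It need not beat buy and hold when $\mu$ is large.

We do not know whether the factor $\sqrt{\ln8D}$ in Theorem 2 can be replaced by an absolute constant. By Theorem 4, such a constant would be at least $\sqrt{\pi/2}$.
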